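# A Short Proof of the Single-Edge Lower Bound in Combinatorial Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neykov, Lu and Liu proved that a structural property of a Gaussian graphical model cannot be tested when the signal strength is small relative to the packing entropy of a null-alternative divider. We give a short and elementary proof of this theorem. For suitably chosen precision matrices, the data can be simulated, by adding noise and applying a linear map, from standard normal variables of which at most one pair is correlated. In the latter problem the likelihood ratios are exactly uncorrelated, and the bound follows from one Gaussian integral. The argument also proves more. The packing entropy is replaced by the logarithm of the size of the divider, and the bound holds in finite samples with explicit constants.

**Keywords:** Graph structural inference; minimax testing; Gaussian graphical model; comparison of experiments.

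## 1. Introduction

A graphical model records the conditional dependences among many variables, and one often wants to know a single feature of its graph. Neykov, Lu and Liu (2019), henceforth NLL, studied the testing of such features under the name of combinatorial inference. This paper revisits their main lower bound.

Let $X_1,\dots,X_n$ be independent draws from $N_d(0,\Theta^{-1})$. The graph $G(\Theta)$ on $[d]=\{1,\dots,d\}$ joins $j\ne k$ when $\Theta_{jk}\neq0$. Given disjoint families $\mathcal G_0,\mathcal G_1$ of graphs on $[d]$, we must decide which one contains $G(\Theta)$. Here are two examples.

**Connectivity.** The family $\mathcal G_0$ consists of the disconnected graphs and $\mathcal G_1$ of the connected ones.

**Degree of a vertex.** Vertex $1$ has at most $k$ neighbors in the graphs of $\mathcal G_0$, and more than $k$ in those of $\mathcal G_1$.

We use the parameter spaces of NLL. For constants $1\le C\le L$, let

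$$
\mathcal M(s)=\Big\{\Theta=\Theta^T \;\Big|\; C^{-1}I\preceq\Theta\preceq CI,\ \|\Theta\|_1\le L,\ \max_j\|\Theta_{*j}\|_0\le s\Big\}.
$$

For a signal strength $\theta>0$ and $i\in\{0,1\}$, let

$$
\mathcal S_i(\theta,s)=\big\{\Theta\in\mathcal M(s)\;\big|\; G(\Theta)\in\mathcal G_i,\ |\Theta_{jk}|\ge\theta\text{ on every edge of }G(\Theta)\big\}.
$$

The minimax risk over tests $\psi=\psi(X_1,\dots,X_n)\in\{0,1\}$ is

$$
\gamma=\inf_\psi\Big[\sup_{\Theta\in\mathcal S_0(\theta,s)}\mathbb P_\Theta(\psi=1)+\sup_{\Theta\in\mathcal S_1(\theta,s)}\mathbb P_\Theta(\psi=0)\Big].
$$

Theorem 2.1 of NLL gives a range of $\theta$ in which $\gamma\to1$. It requires a null graph and many mutually distant edges, each of which turns that graph into an alternative.

### 1.1 Contributions

Our first contribution is a simpler proof of this theorem. The original proof has to control the correlation between the likelihood ratios of two candidate edges. It expands log-determinants into traces, cancels the low-order traces by counting closed walks, and bounds the others by a weighted Lidskii inequality. It then sums over pairs of edges according to their distance. We pass to an experiment in which these correlations are zero, so all four operations disappear. What remains is a matrix identity, a covariance computation and the Cauchy–Schwarz inequality.

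Our second contribution is the stronger statement that this proof yields. The candidate edges need not be distant, and they may even share vertices. The unspecified small constant of NLL, which depends on $C$, $L$ and the degree of the null graph, can be taken to be $1/4$.

### 1.2 Related Work

The problem, the notion of a divider and the use of a uniform prior on it are due to NLL. The second moment bound on the risk is the classical one associated with Le Cam (1973). We know of no earlier proof of the theorem other than the original. Lu, Neykov and Liu (2017) give related lower bounds for confidence intervals on graph invariants. Neykov and Liu (2017) prove an Ising analogue using Dobrushin's comparison theorem, again under a packing condition. Gangrade, Nazer and Saligrama (2017) test the empty Gaussian graph against a single edge, and remark that some other null graphs give the same rate.

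The ingredients of our proof have appeared in other settings. Hall and Jin (2010, Section 3.1) use the addition of Gaussian noise to obtain detection lower bounds under dependence. Fan, Kong, Li and Zheng (2015, Section 2) observe that if two precision matrices differ only on a principal block, then after the "innovated" transformation $X\mapsto\Theta_0X$ the two covariance matrices differ only on that block. They use this to screen for interactions. Our identity (A.1) is theirs, and (5.2) is the same algebra read in reverse.

The problem to which we reduce is a correlation detection problem of the kind studied by Arias-Castro, Bubeck and Lugosi (2012, 2015). Pairwise uncorrelated likelihood ratios are central to its treatment by Dagan and Shamir (2018). The variance formula (5.5), which we derive directly, is also a case of a standard determinant formula; see Cai and Wu (2018, Lemma 6). What we add is a choice of alternatives that reduces every single-edge divider to this problem.

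### 1.3 Notation

For a matrix $A$, we write $\|A\|_1$ for the largest absolute column sum, $\|A\|_2$ for the spectral norm and $\|A\|_F$ for the Frobenius norm. Symmetric matrices satisfy $\|A\|_2\le\|A\|_1$. The number of nonzero entries in column $j$ is $\|A_{*j}\|_0$, and $\preceq$ is the positive semidefinite order. An edge $e$ is a two-element subset of $[d]$, and $A_e$ is the adjacency matrix of the graph whose only edge is $e$. The maximum degree of $G$ is $d_{\max}(G)$, and $a\wedge b=\min(a,b)$.

### 1.4 Organization of the Paper

Section 2 states the lower bound and deduces the theorem of NLL. Section 3 records a multi-edge variant, and Section 4 is a short discussion. The complete proof of the main result is in Section 5. The variant is proved in the Appendix.

## 2. Single-Edge Null-Alternative Dividers

We first recall two definitions from NLL.

**Definition 2.1 (Divider).** Let $G_0=([d],E_0)\in\mathcal G_0$. A nonempty edge set $\mathcal C$ is a *divider with null base* $G_0$ if $G_e:=([d],E_0\cup\{e\})$ lies in $\mathcal G_1$ for every $e\in\mathcal C$.

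Since $\mathcal G_0$ and $\mathcal G_1$ are disjoint, $\mathcal C\cap E_0=\varnothing$. Throughout, the sparsity level is understood to accommodate the graphs of the divider: $s\ge 1+d_{\max}(G_e)$ for all $e\in\mathcal C$. This convention is implicit in NLL, who use it in Step 1 of their proof. Without it $\mathcal S_1(\theta,s)$ can be empty.

**Definition 2.2 (Packing Entropy).** Let $d_G(e,e')$ be the smallest distance in $G$ between an endpoint of $e$ and an endpoint of $e'$. An *$r$-packing* of $\mathcal C$ is a subset whose distinct members satisfy $d_G(e,e')\ge r$. The logarithm of the largest size of an $r$-packing is denoted by $M(\mathcal C,d_G,r)$.

Our main result involves only the first definition.

**Theorem 2.1 (Finite-Sample Lower Bound).** *Let $\mathcal C$ be a divider with null base $G_0$, where $d_{\max}(G_0)\le D$, and suppose that*

$$
0<\theta\le\frac{(1-C^{-1})\wedge\frac12}{D+2}. \tag{2.1}
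$$

*Then*

$$
\gamma\ \ge\ 1-\frac12\sqrt{\frac{(1-4\theta^2)^{-n}-1}{|\mathcal C|}}. \tag{2.2}
$$

*If in addition $\theta\le\frac14\sqrt{\log|\mathcal C|/n}$, then $\gamma\ge1-\frac12|\mathcal C|^{-1/4}$.*

The theorem of NLL follows at full strength.

**Corollary 2.1 (NLL, Theorem 2.1).** *Fix $D$. Let $M_n$ be the maximum of $M(\mathcal C,d_{G_0},\log|\mathcal C|)$ over all $G_0\in\mathcal G_0$ with $d_{\max}(G_0)\le D$ and all dividers $\mathcal C$ with null base $G_0$. If $M_n\to\infty$ and*

$$
\theta\le\kappa\sqrt{\frac{M_n}{n}}\ \wedge\ \frac{(1-C^{-1})\wedge\exp(-1/2)}{\sqrt2\,(D+2)}
$$

*with $\kappa=1/4$, then $\gamma\to1$ as $n\to\infty$.*

*Proof.* Take a maximizing pair $(G_0,\mathcal C)$. Then $M_n\le\log|\mathcal C|$, and (2.1) holds because $\exp(-1/2)/\sqrt2<1/2$. Theorem 2.1 gives $\gamma\ge1-\frac12\exp(-M_n/4)$. A constant test shows that $\gamma\le1$. ∎

*Proof sketch for Theorem 2.1.* There are three steps, carried out in full in Section 5.

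**Step 1** (*Choose the alternatives*). We take $\Theta_0=I-\theta A_0$, where $A_0$ is the adjacency matrix of $G_0$, and $\Theta_e=\Theta_0(\Theta_0-\theta A_e)^{-1}\Theta_0$. Multiplying out shows that $\Theta_e$ has graph $G_e$.

**Step 2** (*Absorb the null graph into noise*). One random map, not depending on $e$, sends $N(0,I)$ to $N(0,\Theta_0^{-1})$ and $N(0,I-2\theta A_e)$ to $N(0,\Theta_e^{-1})$.

**Step 3** (*Compute a variance*). The likelihood ratios of the laws $N(0,I-2\theta A_e)$ against $N(0,I)$ are uncorrelated, so the variance of their average is explicit.

### 2.1 Some Applications

To apply Theorem 2.1 it is enough to count edges.

**Example 2.1 (Connectivity Testing).** Let $s\ge4$, and let $G_0$ consist of two disjoint paths on $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$ vertices. The $\lfloor d^2/4\rfloor$ edges between the paths form a divider. Hence $\gamma\to1$ as $d\to\infty$ whenever (2.1) holds with $D=2$ and $\theta\le\frac14\sqrt{\log\lfloor d^2/4\rfloor/n}$.

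**Example 2.2 (Degree of a Vertex).** In the second problem of the Introduction, every edge of every divider contains vertex $1$. All packing entropies in Corollary 2.1 therefore vanish, and it gives no information. Theorem 2.1 still applies. Let $s\ge k+2$ and let $G_0$ be a star with center $1$ and $k$ edges. The other $d-1-k$ edges at vertex $1$ form a divider. Hence $\gamma\to1$ as $d-k\to\infty$ whenever (2.1) holds with $D=k$ and $\theta\le\frac14\sqrt{\log(d-1-k)/n}$.

## 3. Multi-Edge Dividers

The same reduction applies when an alternative needs several new edges. Following NLL, a *multi-edge divider* with null base $G_0=([d],E_0)\in\mathcal G_0$ is a collection of edge sets $S$, each disjoint from $E_0$, such that $([d],E_0\cup S)\in\mathcal G_1$. As before, $s$ is understood to exceed the maximum degrees of these graphs.

**Proposition 3.1 (Vertex-Disjoint Edge Sets).** *Let $d_{\max}(G_0)\le D$. Suppose that a multi-edge divider with null base $G_0$ contains $m$ pairwise vertex-disjoint sets, each with at most $U$ edges. If*

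$$
0<\theta\le\frac15\sqrt{\frac{\log m}{nU}}\ \wedge\ \frac{1-C^{-1}}{4(D+2U)},
$$

*then $\gamma\ge1-\frac12m^{-1/4}$.*

Edge sets at positive distance in $G_0$ are vertex-disjoint. Applied to a largest packing, with $D=\|A_0\|_1$, the proposition therefore gives Theorem 4.1 of NLL, without its condition involving $\|A_0\|_2$. It is not used in the proof of Theorem 2.1.

## 4. Discussion

Under (2.1), the null graph acts only as noise added to a problem with no null edges. This explains why distances in that graph do not enter the lower bound. Our alternatives have the same supports as those of NLL, but carry a correction of order $\theta^2$ on the $2\times2$ block of the new edge. The correction includes the diagonal of that block, as $\mathcal M(s)$ permits, and it is what allows the edges of a divider to overlap.

The reduction uses the stability of Gaussian laws under sums and linear maps, so it does not directly extend to Ising models. We have also not treated the overlapping edge sets covered by the buffer entropy bound of NLL.

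## 5. Proof of Theorem 2.1

Let $A_0$ be the adjacency matrix of $G_0$, so that $\|A_0\|_1\le D$. Note that (2.1) implies $\theta\le1/4$.

**Step 1** (*Matrix Construction*). For $e\in\mathcal C$ define the symmetric matrices

$$
\Theta_0=I-\theta A_0,\qquad B_e=I-\theta(A_0+A_e),\qquad \Theta_e=\Theta_0B_e^{-1}\Theta_0. \tag{5.1}
$$

Since $\|\theta(A_0+A_e)\|_1\le1/2$, the inverse $B_e^{-1}=\sum_{k\ge0}\theta^k(A_0+A_e)^k$ exists, has nonnegative entries, and satisfies $\|B_e^{-1}\|_1\le2$. Substituting $\Theta_0=B_e+\theta A_e$ gives

$$
\Theta_e=\Theta_0+\theta A_e+\theta^2A_eB_e^{-1}A_e. \tag{5.2}
$$

The last term has nonnegative entries and vanishes outside the block $e\times e$. Off the diagonal, $\Theta_e$ is therefore $-\theta$ on $E_0$, at least $\theta$ on $e$, and zero elsewhere. In particular $G(\Theta_e)=G_e$.

By (5.2) and (2.1), each $\Theta\in\{\Theta_0,\Theta_e\}$ satisfies

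$$
\|\Theta-I\|_1\le D\theta+\theta+2\theta^2\le(D+2)\theta\le1-C^{-1}.
$$

Hence $\Theta\succeq C^{-1}I$ and $\|\Theta\|_2\le\|\Theta\|_1\le2-C^{-1}\le C\le L$. We conclude that $\Theta_0\in\mathcal S_0(\theta,s)$ and $\Theta_e\in\mathcal S_1(\theta,s)$.

**Step 2** (*Reduction to One Correlated Pair*). Since $\|2\theta A_0\|_2\le1$, we may draw $W\sim N(0,I-2\theta A_0)$. For $Z$ independent of $W$, set

$$
X=\Theta_0^{-1}(Z+W)/\sqrt2. \tag{5.3}
$$

Adding covariances shows the following.

- If $Z\sim N(0,I)$, then $(Z+W)/\sqrt2$ has covariance $\Theta_0$, so $X\sim N(0,\Theta_0^{-1})$.
- If $Z\sim N(0,I-2\theta A_e)$, then $(Z+W)/\sqrt2$ has covariance $B_e$, so $X\sim N(0,\Theta_0^{-1}B_e\Theta_0^{-1})=N(0,\Theta_e^{-1})$.

Generate the sample in this way from independent pairs $(Z_i,W_i)$, $i=1,\dots,n$. Let $R_e$ be the likelihood ratio of $(Z_1,\dots,Z_n)$ in the second case against the first, and let $\bar R=|\mathcal C|^{-1}\sum_{e\in\mathcal C}R_e$. All expectations below refer to the first case, so that $\mathbb E\bar R=1$. The law of the $W_i$ is the same in both cases, and hence $\mathbb P_{\Theta_e}(\psi=1)=\mathbb E[R_e\psi]$ for every test $\psi$. Thus

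$$
\mathbb P_{\Theta_0}(\psi=1)+\frac1{|\mathcal C|}\sum_{e\in\mathcal C}\mathbb P_{\Theta_e}(\psi=0)
=1-\mathbb E\big[(\bar R-1)(\psi-\tfrac12)\big].
$$

By Step 1 and the Cauchy–Schwarz inequality,

$$
\gamma\ge1-\tfrac12\sqrt{\operatorname{Var}\bar R}. \tag{5.4}
$$

**Step 3** (*Variance Calculation*). Let $\phi_t$ be the $N(0,t)$ density. Let $p$ be the bivariate normal density with standard normal marginals and correlation $-2\theta$. For $e=\{u,v\}$,

$$
R_e=\prod_{i=1}^n\frac{p(Z_{iu},Z_{iv})}{\phi_1(Z_{iu})\,\phi_1(Z_{iv})}.
$$

If $e'\neq e$, then some endpoint of $e$, say $v$, lies outside $e'$. Integrating out $Z_{1v},\dots,Z_{nv}$ leaves $R_{e'}$ untouched and turns $R_e$ into $1$, because $\int p(x,y)\,dy=\phi_1(x)$. Hence $\mathbb E[R_eR_{e'}]=1$, and the $R_e$ are uncorrelated.

A rotation by $45^\circ$ preserves $\phi_1\otimes\phi_1$ and turns $p$ into $\phi_{1+2\theta}\otimes\phi_{1-2\theta}$. For $|\lambda|<1$,

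$$
\int\frac{\phi_{1+\lambda}^2}{\phi_1}=\frac1{1+\lambda}\Big(\frac2{1+\lambda}-1\Big)^{-1/2}=(1-\lambda^2)^{-1/2}.
$$

Therefore $\mathbb ER_e^2=(1-4\theta^2)^{-n}$, and

$$
\operatorname{Var}\bar R=\frac{(1-4\theta^2)^{-n}-1}{|\mathcal C|}. \tag{5.5}
$$

Together with (5.4), this proves (2.2). Finally, $(1-x)^{-1}\le\exp(2x)$ on $[0,1/2]$. If $\theta\le\frac14\sqrt{\log|\mathcal C|/n}$, it follows that $(1-4\theta^2)^{-n}\le\exp(8n\theta^2)\le|\mathcal C|^{1/2}$, which gives the last assertion. ∎

## Appendix: Proof of Proposition 3.1

Let $S$ be one of the $m$ edge sets, with adjacency matrix $A_S$ and vertex set $V(S)$. Put $\Theta_0=I-\theta A_0$ and $\Theta_S=\Theta_0+\theta A_S$. Both matrices are within $(D+U)\theta\le(1-C^{-1})/4$ of $I$ in the norm $\|\cdot\|_1$. As in Step 1, they belong to $\mathcal S_0(\theta,s)$ and $\mathcal S_1(\theta,s)$ respectively. Also $\|\Theta_S^{-1}\|_2\le2$ and $\|2\theta A_0\|_2\le1$.

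Substituting $\Theta_0=\Theta_S-\theta A_S$ gives

$$
\Theta_0\Theta_S^{-1}\Theta_0=\Theta_0+\tfrac12H_S,\qquad H_S=-2\theta A_S\big(I-\theta\Theta_S^{-1}A_S\big). \tag{A.1}
$$

The matrix $H_S$ is symmetric and vanishes outside $V(S)\times V(S)$. Since $\|\theta A_S\|_2\le\theta U\le1/8$, the factor in parentheses has spectral norm at most $5/4$. Using $\|A_S\|_F^2\le2U$, we obtain

$$
\|H_S\|_2\le\tfrac5{16},\qquad \|H_S\|_F^2\le\tfrac{25}2U\theta^2.
$$

By (A.1), the map (5.3) sends $N(0,I+H_S)$ to $N(0,\Theta_S^{-1})$. So (5.4) holds with $\bar R$ the average of the $n$-sample likelihood ratios $R_S$ of $N(0,I+H_S)$ against $N(0,I)$. These ratios depend on disjoint sets of coordinates, and are therefore independent under $N(0,I)$. Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $H_S$. Diagonalizing and using the integral in Step 3 gives

$$
\mathbb ER_S^2=\prod_{j=1}^d(1-\lambda_j^2)^{-n/2}\le\exp\big(n\|H_S\|_F^2\big)\le m^{1/2}.
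$$

Hence $\operatorname{Var}\bar R\le m^{-1/2}$, and (5.4) completes the proof. ∎
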